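\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\PGK}{\Pic_{\mathrm g}K}
\newcommand{\pgk}{pic_{\mathrm g}K}
\newcommand{\bg}{\bar{\mathfrak g}}
\newcommand{\sbuniv}{\bar\sigma_{\mathrm{univ}}}

\begin{document}

\title{Universal Orientations and the Hopf Map}
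\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freed, Hopkins, and Teleman orient the moduli stacks of flat connections on surfaces in $K$-theory by means of a universal orientation. Their main theorem provides a canonical one for every compact Lie group and computes its level. We give a short proof of both assertions. A connectivity argument replaces $BSO_2$ by a point, and over a point the two maps to be compared are the same: each is the Hopf map times the adjoint representation. We also show that the canonical orientation is characterized by its level and its naturality.
\end{abstract}
\maketitle

Let $G$ be a compact Lie group, not necessarily connected. In~\cite{FHT} Freed, Hopkins, and Teleman build a two-dimensional topological field theory from the twisted equivariant $K$-theory of~$G$. Its operations are pushforwards along maps between moduli stacks of flat connections, and these maps have to be oriented. All of the orientations are derived from a single null homotopy on the spectrum $MTSO_2\wedge BG$, called a \emph{universal orientation}. This null homotopy also determines a class on~$BG$, its \emph{level}, which supplies the twisting. The main theorem \cite[Theorem~3.24]{FHT} states that there is a canonical universal orientation, and that its level is minus the class of the reduced adjoint representation. We reprove it here as Theorem~\ref{thm:main}.

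The original proof has two stages. The first produces a null homotopy by writing the de Rham symbol as the realification of the Dolbeault symbol. The second finds its level. For this one maps a cofibration of Madsen-Tillmann spectra to the Bott sequence relating real and complex $K$-theory, and identifies the induced map using Anderson's theorem $KO^1(BG)=0$~\cite{An}.

Our proof starts from the level. A universal orientation of prescribed level is a homotopy between two explicit maps out of $\CP_+\wedge BG$. Their target has no homotopy above degree three, while $\CP\wedge BG$ has no integral cohomology below degree four. So it suffices to find the homotopy over the basepoint of~$\CP$. For the level in the theorem the two maps coincide there, and we take the constant homotopy. The argument makes no use of the Dolbeault complex, the Bott sequence, or the $K$-theory of~$BG$, and there is no level left to compute at the end. The one fact needed about~$G$ is that it has finitely many components.

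In~\S\ref{sec:1} we set out the definitions. The proof occupies~\S\ref{sec:2}, and no result of~\cite{FHT} is assumed in it. Section~\ref{sec:3} is a supplement. There we determine which levels occur and how often, and deduce that our orientation is equivalent to the original one.

The need for orientations compatible with gluing in this theory was pointed out by Bunke and Schr\"oder~\cite{BS}. The only earlier proof of the theorem that we know is the one in~\cite{FHT}, and we take two ideas from it. One is the factorization of the symbol (Lemma~\ref{lem:symbol}), which is needed even to define the level; the proof we give is essentially theirs. The other is that the twisting of a real vector bundle is multiplication by the Hopf map. This is stated and used in~\cite{FHT}, and we supply a proof in Lemma~\ref{lem:hopf}(ii). The boundary map of the Madsen-Tillmann cofibration is the circle transfer~\cite{MS,MT}, and its value on the bottom cell, Lemma~\ref{lem:hopf}(i), is classical. For more on the spectrum of twistings see Beardsley, Luecke, and Morava~\cite{BLM}. Our contribution is the reduction to the basepoint (Lemma~\ref{lem:point}) and the construction which results from it.

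\section{Twistings, Symbols, and Levels}\label{sec:1}

The definitions in this section are those of \cite[\S\S2--3]{FHT}. We identify a pointed space with its suspension spectrum. We write $\Map(X,Y)$ for the space of maps between two spectra and $[X,Y]$ for its group of components.

\subsection*{Twistings}

Let $ko$ be the connective real $K$-theory spectrum and let
\[
P\colon ko\longrightarrow E
\]
be the Postnikov section which retains $\pi_0,\dots,\pi_4$. The spectrum $\pgk$ of geometric twistings of complex $K$-theory is the connective cover of $S^{-1}\wedge E$. Its homotopy groups in degrees $0,1,2,3$ are
\begin{equation}\label{eq:groups}
\ZZ/2,\quad \ZZ/2,\quad 0,\quad \ZZ,
\end{equation}
and all others vanish. If $X$ is connective, then $\Map(X,\pgk)\simeq\Map(X,S^{-1}\wedge E)$. We make this identification freely; it applies to $ko$, to $\CP_+\wedge BG$, and, since $BG$ is connected, to $S^{-1}\wedge BG$. The $1$-space $B\PGK$ of $\pgk$ is the identity component of the $0$-space of~$E$, a Postnikov section of~$BO$. Thus a pointed map $BG\to B\PGK$ is the same as a spectrum map $BG\to E$.

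The Clifford algebra of a real vector space defines a spectrum map
\[
\tau\colon ko\longrightarrow\pgk .
\]
On $\pi_0$ it is the dimension modulo two. The proof of the theorem uses nothing else about~$\tau$.

\subsection*{The universal symbol}

Let $V\to BSO_2=\CP$ be the universal oriented $2$-plane bundle. The Madsen-Tillmann spectrum is the Thom spectrum $MTSO_2=BSO_2^{-V}$. Twist the cofibration $S(V)_+\to (BSO_2)_+\to BSO_2^{V}$ by~$-V$. The sphere bundle $S(V)$ is contractible, so we obtain a cofibration sequence
\begin{equation}\label{eq:cofib}
S^{-2}\longrightarrow MTSO_2\xrightarrow{\;\;q\;\;}\CP_+\xrightarrow{\;\;r\;\;}S^{-1}.
\end{equation}
The last term is~$MTSO_1$. Write
\[
\iota\colon S^0\longrightarrow\CP_+,\qquad c\colon\CP_+\longrightarrow S^0
\]
for the maps induced by including the basepoint of $\CP$ and by collapsing $\CP$ to a point. Then $c\iota=\id$.

We recall Atiyah's Thom isomorphism \cite[\S2]{At}. If $W$ is a Real vector bundle, then the complex $\bigwedge^\bullet W$, with differential at $w\in W$ given by exterior multiplication by~$w$, is a Thom class for~$W$ in $KR$-theory. Let $U$ be this class for $V_\CC=V\oplus iV$. The symbol of the de Rham complex at $\xi\in V$ is exterior multiplication by $i\xi$ on $\bigwedge^\bullet V_\CC$. It lies in the right hand group of the Thom isomorphism
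\begin{equation}\label{eq:thom}
U\cdot{}\colon KO^0(BSO_2^{-V})\xrightarrow{\;\;\cong\;\;}KR^0(BSO_2^{\,iV}),
\end{equation}
and so defines a map $\sigma\colon MTSO_2\to KO$.

Let $\bg\colon BG\to ko$ classify the reduced adjoint representation $\mathfrak g-\dim G$. The \emph{reduced universal symbol} is the product
\[
\sbuniv=\sigma\cdot\bg\colon MTSO_2\wedge BG\longrightarrow ko .
\]
(Maps from this domain to $ko$ and to $KO$ are the same, since it has no cells below dimension~$-1$ and $\pi_{-1}KO=0$.)

\begin{lemma}\label{lem:symbol}
There is a canonical homotopy from $\sbuniv$ to the composite
\[
MTSO_2\wedge BG\xrightarrow{\;q\wedge\id\;}\CP_+\wedge BG\xrightarrow{\;c\wedge\bg\;}ko .
\]
\end{lemma}

\begin{proof}
The map $q$ is induced by the inclusion of $-V$ in $-V\oplus V$. Adding $V_\CC$ turns this into the inclusion $iV\subset V_\CC$. Multiplication by~$U$ commutes with restriction, so \eqref{eq:thom} carries $q^*1$ to the restriction of~$U$ to~$iV$. That restriction is, as a complex, the de Rham symbol. This identifies $\sigma$ with~$q^*1$. Now multiply by~$\bg$.
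\end{proof}

\subsection*{Universal orientations}

\begin{definition}\label{def:orientation}
A \emph{universal orientation} is a null homotopy of
\[
\tau\circ\sbuniv\colon MTSO_2\wedge BG\longrightarrow\pgk .
\]
Homotopic null homotopies are called \emph{equivalent}.
\end{definition}

By Lemma~\ref{lem:symbol}, such a null homotopy is the same as an extension of $\tau\circ(c\wedge\bg)$ over the mapping cone of $q\wedge\id$. By~\eqref{eq:cofib} that cone is $S^{-1}\wedge BG$. A map from it to $\pgk$ is the desuspension of a map $BG\to E$, which we call~$-\lambda$. Its composite with $r\wedge\id$ is $r\wedge(-\lambda)$. Therefore, a universal orientation is the same as a map $\lambda\colon BG\to E$ together with a homotopy
\begin{equation}\label{eq:key}
\tau\circ(c\wedge\bg)\;\simeq\;r\wedge(-\lambda)
\qquad\text{in }\Map(\CP_+\wedge BG,\,\pgk).
\end{equation}

\begin{definition}\label{def:level}
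The \emph{level} of the universal orientation is~$\lambda$, regarded as a map $BG\to B\PGK$.
\end{definition}

\section{The Canonical Orientation}\label{sec:2}

\subsection*{Reduction to a point}

We first show that \eqref{eq:key} may be solved over the basepoint of~$\CP$.

\begin{lemma}\label{lem:point}
Restriction along $\iota\wedge\id$ is a homotopy equivalence
\[
\Map(\CP_+\wedge BG,\,\pgk)\longrightarrow\Map(BG,\,\pgk).
\]
\end{lemma}

\begin{proof}
The maps $\iota$ and $c$ split the spectrum $\CP_+$ as $S^0\vee\CP$, so we must show that $\Map(\CP\wedge BG,\pgk)$ is contractible. The spectrum $\CP\wedge BG$ is $2$-connected, and by~\eqref{eq:groups} the $2$-connected cover of $\pgk$ is $\Sigma^3H\ZZ$. Hence
\[
\pi_j\Map(\CP\wedge BG,\,\pgk)\cong\widetilde H^{3-j}(\CP\wedge BG;\ZZ).
\]
This vanishes for $j>0$. For $j=0$ the K\"unneth formula identifies it with $H^1(BG;\ZZ)=\Hom(\pi_0G,\ZZ)$, which vanishes because $\pi_0G$ is finite.
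\end{proof}

\subsection*{The Hopf map}

Define
\[
\eta=r\iota\colon S^0\longrightarrow S^{-1}.
\]
We use the following standard facts. The groups $\pi_1S^0$ and $\pi_2S^0$ have order two and are generated by the Hopf map and its square. The unit $S^0\to ko$ is an isomorphism on $\pi_j$ for $j\le2$, and $\pi_3ko=0$.

\begin{lemma}\label{lem:hopf}
\begin{enumerate}[(i)]
\item $\eta$ is the Hopf map.
\item $\tau$ is homotopic to $\eta\wedge P\colon S^0\wedge ko\to S^{-1}\wedge E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to show $\eta\ne0$. Let $u\in H^{-2}(MTSO_2;\ZZ/2)$ be the Thom class. Since $q$ is induced by the zero section of~$V$, we have $q^*1=w_2(V)\,u=\Sq^2u$. If $r\iota$ were null, then $\iota\simeq qf$ for some $f\colon S^0\to MTSO_2$, and so $1=\iota^*1=\Sq^2f^*u$. But $f^*u\in H^{-2}(S^0;\ZZ/2)=0$.

For (ii), the cofiber of the unit $S^0\to ko$ is $3$-connected. So by~\eqref{eq:groups} restriction along the unit gives injections
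\begin{equation}\label{eq:unit}
[\Sigma^jko,\,\pgk]\hookrightarrow\pi_j\,\pgk,\qquad j\ge0 .
\end{equation}
Both $\tau$ and $\eta\wedge P$ restrict to the nonzero element of $\pi_0\,\pgk=\pi_1ko$.
\end{proof}

\subsection*{The theorem}

\begin{theorem}[Freed-Hopkins-Teleman]\label{thm:main}
Every compact Lie group $G$ has a canonical universal orientation~$\mu$. Its level is $h=-P\circ\bg$, that is, the negative of the composite
\[
BG\xrightarrow{\;\;\bg\;\;}BO\longrightarrow B\PGK
\]
of the reduced adjoint representation with the Postnikov projection.
\end{theorem}

\begin{proof}
Set $a=P\circ\bg$ and take $\lambda=-a$ in~\eqref{eq:key}. Use Lemma~\ref{lem:hopf}(ii) to replace $\tau$ by $\eta\wedge P$. We then need a homotopy
\[
(\eta c)\wedge a\;\simeq\;r\wedge a .
\]
Since $c\iota=\id$ and $r\iota=\eta$, both sides restrict along $\iota\wedge\id$ to the same map $\eta\wedge a$. By Lemma~\ref{lem:point} the constant homotopy of $\eta\wedge a$ extends to $\CP_+\wedge BG$, and the space of extensions is contractible. This is the universal orientation~$\mu$, and its level is~$-a$ by construction.

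To see that $\mu$ is canonical we check that its equivalence class does not depend on the one choice we made, the homotopy in Lemma~\ref{lem:hopf}(ii). Two choices differ by an element $\gamma\in[\Sigma ko,\pgk]$, and the resulting null homotopies differ by $\gamma\circ\Sigma\sbuniv$. By~\eqref{eq:unit} the only nonzero $\gamma$ is $\eta\cdot\tau$, which restricts to $\eta^2\in\pi_2ko$. In that case the difference is $\eta\cdot(\tau\circ\sbuniv)$. This is zero, because we have just shown that $\tau\circ\sbuniv$ is null.
\end{proof}

\begin{remark}\label{rem:natural}
The definitions and proofs apply unchanged with any real representation $\rho$ of~$G$ in place of~$\mathfrak g$. We obtain a universal orientation $\mu(G,\rho)$ of level $-P\circ\bar\rho$, where $\bar\rho=\rho-\dim\rho$. The construction is \emph{natural}: for a homomorphism $\varphi\colon G'\to G$, the pullback of $\mu(G,\rho)$ is equivalent to $\mu(G',\varphi^*\rho)$, since both extend the constant homotopy.
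\end{remark}

\section{Levels and Uniqueness}\label{sec:3}

The proof of Theorem~\ref{thm:main} is complete. In this section we use Lemma~\ref{lem:point} once more, to locate $\mu$ among all universal orientations. We need one further fact about~$\tau$, due to Donovan and Karoubi~\cite{DK}. Twistings of even degree are classified by a class in $H^1(-;\ZZ/2)$ and a class in $H^3(-;\ZZ)$, and for the twisting of a virtual real bundle of rank zero these are $w_1$ and $W_3=\beta w_2$. Here $\beta$ is the integral Bockstein.

\subsection*{Orientations of a given level}

Set $A=H^2(BG;\ZZ)\cong\Hom(G,U_1)$, and let $A[2]$ be the subgroup of elements killed by~$2$. The next result holds for any real representation~$\rho$, with $h=-P\circ\bar\rho$.

\begin{proposition}\label{prop:levels}
A class $\lambda\in[BG,E]$ is the level of a universal orientation if and only if $\eta\cdot(\lambda-h)=0$ in $[BG,\pgk]$. In that case the equivalence classes of universal orientations of level~$\lambda$ form a torsor for $A/A[2]$.
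\end{proposition}

\begin{proof}
The group $\mathcal O(G)=[\Sigma MTSO_2\wedge BG,\pgk]$ acts simply transitively on equivalence classes of universal orientations. Smash the Puppe sequence of~\eqref{eq:cofib} with $BG$ and map it to $\pgk$. By Lemma~\ref{lem:point} we may replace $\CP_+$ by $S^0$ and $r$ by~$\eta$. The result is an exact sequence
\[
[BG,\pgk]\xrightarrow{\,\eta\,}[\Sigma BG,\pgk]\to\mathcal O(G)\xrightarrow{\,\ell\,}[BG,E]\xrightarrow{\,\eta\,}[BG,\pgk],
\]
in which $\ell$ records, up to sign, the change of level. Since $h$ is a level, the first assertion follows.

As $\Sigma BG$ is $1$-connected, \eqref{eq:groups} identifies the second group with $H^3(\Sigma BG;\ZZ)=A$. It remains to show that the image of the first map is $A[2]$. The image lies in $A[2]$ because $2\eta=0$. Conversely, every element of $A[2]$ is $\beta x$, where $x=w_1(L)$ for a real line bundle $L\to BG$. Let $M\to S^1$ be the M\"obius bundle and $t=w_1(M)$. Then $M-1$ represents $\eta\in\pi_1ko$, so
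\[
\eta\cdot\tau(L-1)=\tau\bigl((M-1)\otimes(L-1)\bigr).
\]
The total Stiefel-Whitney class of $(M-1)\otimes(L-1)$ is
\[
\frac{1+t+x}{(1+t)(1+x)}=1+tx+\cdots .
\]
Its twisting is therefore $\beta(tx)$, the suspension of~$\beta x$.
\end{proof}

\subsection*{Characterization of the canonical orientation}

\begin{corollary}\label{cor:unique}
Suppose $\mu'$ assigns to each pair $(G,\rho)$ a universal orientation of level $-P\circ\bar\rho$, and is natural in the sense of Remark~\ref{rem:natural}. Then $\mu'(G,\rho)$ is equivalent to $\mu(G,\rho)$ for every pair.
\end{corollary}

\begin{proof}
Every real representation of a compact group is pulled back from the standard representation of some~$O_n$, so it suffices to treat $(O_n,\RR^n)$. The group $O_n$ is generated by reflections, so each of its characters has order at most two. Thus $A=A[2]$, and by Proposition~\ref{prop:levels} the level determines the orientation.
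\end{proof}

\begin{remark}\label{rem:compare}
The Dolbeault construction in~\cite{FHT}, and the calculation of its level given there, use only that $\mathfrak g$ is a real representation of a compact Lie group. That construction is natural, since it tensors a fixed isomorphism of symbols with the representation. So by Corollary~\ref{cor:unique} it yields the same universal orientation as Theorem~\ref{thm:main}, up to equivalence, and hence the same pushforward maps. This comparison is the only place where we appeal to a result of~\cite{FHT}, and nothing above depends on it.
\end{remark}

\end{document}
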